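\documentclass[11pt]{amsart}
\title[Beyond finite representation type]{Fractional Brauer configuration algebras\\ beyond finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex1}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lc}[1]{{}^{\wedge}#1}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\HH}{HH}

\begin{document}

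\begin{abstract}
Li and Liu proved that, over an algebraically closed field, the representation-finite fractional Brauer configuration algebras of type S are the standard representation-finite self-injective algebras. We extend this description in two directions. Over any field and in any representation type, the fractional Brauer configuration algebras are the algebras with a multiplicative basis, and those of type S are the Frobenius algebras without simple blocks which have a cancellative multiplicative basis. Over an algebraically closed field, we determine which self-injective algebras of Euclidean or tubular type, and which of their socle deformations, are fractional Brauer configuration algebras of type S. Those that occur are standard. They are either special biserial, or have three weights and finitely many ideals. Closure under derived equivalence fails already for domestic symmetric algebras, and standardness fails for tame algebras.
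\end{abstract}

\maketitle

\section{Introduction}

In \cite{LL1}, Li and Liu enlarged the class of Brauer configuration algebras of Green and Schroll \cite{GS} to the class of fractional Brauer configuration algebras (abbr.\ f-BCAs). Those of type S (abbr.\ $f_s$-BCAs) are Frobenius, and they include the special biserial fractional Brauer graph algebras of type MS (abbr.\ $f_{ms}$-BGAs). The main result \cite[Theorem 7.14]{LL1} says that, over an algebraically closed field, the indecomposable representation-finite $f_s$-BCAs are exactly the basic standard representation-finite self-injective algebras other than the field. In particular they are closed under derived equivalence.

\medskip
{\it The aim of this paper is to find out what becomes of this theorem when the algebras are no longer assumed to be representation-finite.}

\medskip
Later work has treated particular families. Li and Liu developed a covering theory \cite{LL2} and described the domestic $f_{ms}$-BGAs \cite{LL3}. Liu and Xing \cite{LX} showed that trivial extensions of monomial algebras are $f_s$-BCAs. Xing \cite{X1,X2} studied derived equivalences of $f_{ms}$-BGAs and proved that the tilting-discrete ones are closed under derived equivalence. We know of no earlier description of all f-BCAs, of all $f_s$-BCAs, or of all domestic $f_s$-BCAs.

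Our first step is an intrinsic characterization, which holds over any field. Call a multiplicative basis \emph{cancellative} if each of $ab=ac\neq0$ and $ba=ca\neq0$ implies $b=c$.
\begin{itemize}
\item[(1)] A locally bounded algebra is an $f_s$-BCA if and only if it is Frobenius, has no simple block and has a cancellative multiplicative basis (Theorem \ref{typeS}).
\item[(2)] It is an f-BCA if and only if it has a multiplicative basis (Theorem \ref{general}). Hence, over an algebraically closed field, every basic representation-finite algebra is an f-BCA, including the nonstandard self-injective ones.
\end{itemize}

Our second step, which is the main one, turns (1) into a classification. Let the field be algebraically closed. By Skowro\'nski \cite{S1}, the standard representation-infinite self-injective algebras of polynomial growth are the orbit algebras $\widehat B/G$, where $B$ is Euclidean or tubular and $G$ is infinite cyclic. Such a $B$ is derived equivalent to a weighted projective line with $t\le4$ weights. Here $t\le 2$ in type $\widetilde A$, $t=4$ in tubular type $(2,2,2,2)$, and $t=3$ in all other cases. We prove the following (Theorem \ref{main}).
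\begin{itemize}
\item[(3)] Every $f_s$-BCA which is socle equivalent to $\widehat B/G$ is standard.
\item[(4)] If $t\le2$, then $\widehat B/G$ is an $f_s$-BCA if and only if it is an $f_{ms}$-BGA. If $t=3$, it is an $f_s$-BCA if and only if it has finitely many ideals. If $t=4$, it is never an $f_s$-BCA.
\end{itemize}
The difficulty is that a multiplicative basis of $\widehat B/G$ need not be homogeneous for the grading given by the covering $\widehat B$. We show that a cancellative basis can always be replaced by one that lifts to $\widehat B$ (Theorem \ref{lifting}).

Our third step shows where the results of \cite{LL1} stop.
\begin{itemize}
\item[(5)] A domestic symmetric $f_s$-BCA can be derived equivalent to a basic algebra which is not even an f-BCA (Corollary \ref{derived}). There is a tame $f_s$-BCA which is not standard (Example \ref{quaternion}).
\end{itemize}
The table collects the answers for basic indecomposable non-simple algebras. Its first column is due to Li and Liu.

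\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & finite type & polynomial growth & tame\\ \hline
$f_s$-BCAs are standard & yes & yes$^{*}$ & no\\ \hline
standard self-injective $\Rightarrow$ $f_s$-BCA & yes & no & no\\ \hline
closed under derived equivalence & yes & no & no\\ \hline
\end{tabular}
\end{center}
\medskip

The starred entry (Corollary \ref{pg}) combines (3) with a theorem stated in \cite{S2} and \cite[Section 2]{SY}: every representation-infinite self-injective algebra of polynomial growth is socle equivalent to some $\widehat B/G$. As far as we know, a complete proof of that theorem has not appeared in print, and we use it nowhere else. For tame algebras that are not of polynomial growth we have the criterion (1), but no classification.

Several ideas are borrowed. The construction of a configuration from the socle paths of an algebra is that of \cite[Section 7]{LL1}, and a translation of the axioms into the language of paths appears in \cite[Section 2]{LX}. Multiplicative bases, cancellation and zigzags come from the theory of ray categories \cite{BGRS}; see \cite{Bo} for cancellative bases of distributive categories. The use of complements in Lemma \ref{complement} is familiar from Garside theory \cite{D}.

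Section 2 recalls the definitions, and Section 3 proves (1) and (2). Section 4 contains the lifting theorem, and Section 5 proves (3) and (4). Section 6 proves (5).

\section{A short review on fractional Brauer configurations and orbit algebras}

Let $k$ be a field and $D=\Hom_k(-,k)$. Categories are locally bounded $k$-categories \cite{BG}, and composition is written from right to left. We regard a basic algebra as a category whose objects form a complete set of primitive orthogonal idempotents. A category is \emph{Frobenius} if its indecomposable projective and injective modules coincide, \emph{triangular} if its quiver has no oriented cycle, and \emph{Schurian} if its morphism spaces have dimension at most one. Two self-injective algebras are \emph{socle equivalent} if their quotients by their socles are isomorphic.

\subsection{Fractional Brauer configurations}

\begin{Def}[{\cite[Definition 3.3]{LL1}}]
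An \emph{f-BC} is a set $E$ with an action of an infinite cyclic group $\langle g\rangle$, two partitions $P,L$ and a function $d:E\to\ZZ_{>0}$. With $\sigma(e)=g^{d(e)}e$ and $w(e)=L(g^{d(e)-1}e)\cdots L(ge)L(e)$, the axioms are:
\begin{itemize}
\item[$(f1)$] $L(e)\subseteq P(e)$, and $P(e)$ is finite;
\item[$(f2)$] $L(e)=L(h)$ implies $P(ge)=P(gh)$;
\item[$(f3)$] $d(ge)=d(e)$;
\item[$(f4)$] $P(e)=P(h)$ if and only if $P(\sigma e)=P(\sigma h)$;
\item[$(f5)$] $L(e)=L(h)$ if and only if $L(\sigma e)=L(\sigma h)$;
\item[$(f6)$] no word $w(e)$ is a proper consecutive subword of a word $w(h)$.
\end{itemize}
\end{Def}

The quiver $Q_E$ has vertices $P(e)$ and arrows $L(e):P(e)\to P(ge)$. The paths $w(e)$ are called \emph{full}. By \cite[Definition 4.4, Lemma 4.3 and Remark 4.12]{LL1}, the category of $E$ is $\Lambda_E=kQ_E/I_E$, where $I_E$ is generated by
\begin{itemize}
\item the paths which are not subpaths of full paths, and
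\item the differences $p-q$ such that $up$ and $uq$ are full for some path $u$.
\end{itemize}
It is locally bounded, and its radical is generated by the arrows \cite[Theorem 4.7]{LL1}. By \cite[Lemma 4.13]{LL1}, $E$ is of \emph{type S} if and only if
\begin{equation}\tag{S}
\text{whenever $up$, $u'p$ and $u'q$ are full, so is $uq$.}
\end{equation}
If $L$ is the partition into singletons, then $E$ is of type MS, which implies type S. If in addition every $P(e)$ has two elements, then $E$ is a fractional Brauer graph of type MS. The algebras of these categories are the f-BCAs, $f_s$-BCAs and $f_{ms}$-BGAs. In \cite{LL1} the opposite algebra is used. This makes no difference, since our characterizations are self-dual.

\begin{Lem}\label{paths}
Let $\sigma$ be an automorphism of a quiver $Q$. Let $W$ be a set of nontrivial paths, each going from some vertex $x$ to $\sigma x$, such that:
\begin{itemize}
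\item[(W1)] each vertex is the source of finitely many, and at least one, paths in $W$, and each arrow is the first arrow of a path in $W$;
\item[(W2)] for an arrow $\alpha$ and a path $p$, we have $p\alpha\in W$ if and only if $\sigma(\alpha)p\in W$;
\item[(W3)] no path in $W$ is a proper subpath of another one.
\end{itemize}
Then there is an f-BC $E$ with $Q_E=Q$ whose set of full paths is $W$.
\end{Lem}

\begin{proof}
Take $E=W$ and $g(p\alpha)=\sigma(\alpha)p$, which is a bijection by (W2). Let $P$ group the paths by their source, let $L$ group them by their first arrow, and let $d$ be the length. Then $(f1)$--$(f3)$ are clear. Since $g^{d(e)}e$ is the image of the path $e$ under $\sigma$, we get $(f4)$ and $(f5)$. Finally $w(e)=e$, so $(f6)$ is (W3).
\end{proof}

\subsection{Orbit algebras}
The \emph{repetitive category} $\widehat B$ of a basic algebra $B$ has objects $(x,i)$, where $x$ is an object of $B$ and $i\in\ZZ$ is the \emph{level}. Its only nonzero morphism spaces are
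$$\widehat B((x,i),(y,i))=B(x,y),\qquad \widehat B((x,i),(y,i+1))=DB(y,x),$$
and composition comes from the bimodule structure of $DB$. The automorphism $\nu:(x,i)\mapsto(x,i+1)$ is a \emph{Nakayama automorphism}, that is, $\widehat B(x,y)\cong D\widehat B(y,\nu x)$ naturally in the objects $x,y$ of $\widehat B$.

A group of automorphisms of $\widehat B$ is \emph{admissible} if it acts freely on objects with finitely many orbits. Let $G=\langle\varphi\rangle$ be admissible and infinite cyclic, and choose representatives of the orbits. Then $\widehat B/G$ is a $\ZZ$-graded self-injective algebra with $(\widehat B/G)(x,y)_i=\widehat B(x,\varphi^iy)$. Conversely, a $\ZZ$-graded category $\Lambda$ is the orbit category of its \emph{covering}, in which the morphisms from $(x,i)$ to $(y,j)$ are the elements of $\Lambda(x,y)_{j-i}$. The trivial extension $B\ltimes DB$ is $\widehat B/\langle\nu\rangle$.

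\section{Fractional Brauer configuration algebras and multiplicative bases}

\begin{Def}
A \emph{multiplicative basis} $\M$ of a category $\Lambda$ consists of bases $\M(x,y)$ of the spaces $\Lambda(x,y)$ such that $\M$ contains the identities, its other elements lie in the radical, and the product of two composable elements is zero or lies in $\M$. It is \emph{cancellative} if, for $a,b,c\in\M$, each of $ab=ac\neq0$ and $ba=ca\neq0$ implies $b=c$.
\end{Def}

Sums and products of subspaces spanned by subsets of $\M$ are again spanned by subsets of $\M$. This applies to the powers of the radical. The elements of $\M$ in $\rad\setminus\rad^2$ are called \emph{irreducible}, and they are the arrows of the quiver of $\Lambda$. A multiplicative basis of a Schurian category is always cancellative. By local boundedness,
\begin{equation}\label{nil}
b=cbc'\text{ with $c$ or $c'$ in the radical implies } b=0.
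\end{equation}

\begin{Lem}\label{complement}
Let $\Lambda$ be Frobenius with a cancellative multiplicative basis $\M$.
\begin{itemize}
\item[(1)] The socle of $\Lambda(x,-)$ is spanned by an element $w_x\in\M(x,\sigma x)$, where $\sigma$ is a permutation of the objects.
\item[(2)] For $b\in\M(x,y)$ there is a unique $\lc b\in\M(y,\sigma x)$ with $\lc b\,b=w_x$, and $b\mapsto\lc b$ is a bijection $\M(x,y)\to\M(y,\sigma x)$.
\item[(3)] The rule $\sigma(b)=\lc(\lc b)$ defines a Nakayama automorphism of $\Lambda$ which preserves $\M$. For $b\in\M(x,y)$ and $c\in\M$, we have $cb=w_x$ if and only if $\sigma(b)c=w_y$.
\end{itemize}
\end{Lem}

\begin{proof}
Multiply $b\in\M(x,y)$ on the left by radical elements of $\M$ as long as the product stays nonzero. We end at an element of $\M$ in the one-dimensional socle of $\Lambda(x,-)$. This gives $w_x$ and $\lc b$, and $\lc b$ is unique by cancellation. As $\Lambda$ is Frobenius, $\sigma$ is a permutation and $w_x$ also spans the socle of $\Lambda(-,\sigma x)$. The same argument on the right shows that $b\mapsto\lc b$ is bijective.

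Both equations in (3) say that $c=\lc b$. Hence, for $a,b,c\in\M$, the product $cba$ is one of the $w_x$ if and only if $\sigma(b)\sigma(a)c$ is. It follows that $ba\ne0$ if and only if $\sigma(b)\sigma(a)\neq0$. In that case, taking $c=\lc(ba)$ gives $\sigma(b)\sigma(a)=\lc c=\sigma(ba)$. So $\sigma$ is an automorphism. The coefficient of $w_x$ in a product is a perfect pairing of $\Lambda(y,\sigma x)$ with $\Lambda(x,y)$, and the equivalence just used shows that it is natural.
\end{proof}

\begin{Thm}\label{typeS}
Let $k$ be any field. A category $\Lambda$ is isomorphic to $\Lambda_E$ for an f-BC $E$ of type S if and only if it is Frobenius, its quiver has no isolated vertex, and it has a cancellative multiplicative basis.
\end{Thm}

\begin{proof}
Let $E$ be of type S. By \cite[Remark 4.17, Proposition 4.18 and Theorem 4.21]{LL1}, $\Lambda_E$ is Frobenius, its arrows are nonzero, and the nonzero classes of paths form a multiplicative basis. By \cite[Lemma 4.19 and the proof of Lemma 4.20]{LL1}, each basis element $b$ has a unique partner $\lc b$ such that $\lc b\,b$ is the class of a full path, and $b\mapsto\lc b$ is bijective. If $ab=ac\neq0$, then $\lc b=\lc(ab)\,a=\lc c$, so $b=c$. If $ba=ca\ne0$, then $\lc(ba)\,b=\lc a=\lc(ba)\,c$, so $b=c$ by the first case.

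Conversely, let $\M$ be a cancellative multiplicative basis, and let $Q$ be the quiver formed by its irreducible elements. Write $\bar p$ for the value in $\Lambda$ of a path $p$. The functor $kQ\to\Lambda$ is full. Its kernel is spanned by the paths of value zero and the differences of paths with the same nonzero value.

Let $W$ be the set of paths whose value is some $w_x$. These paths are nontrivial because no vertex is isolated. Lemma \ref{complement} gives (W1) and (W2), and (W3) holds because the radical annihilates $w_x$ on both sides. Let $E$ be the resulting f-BC. By Lemma \ref{complement}(2), a path is a subpath of a full path if and only if its value is nonzero. By the same lemma and cancellation, $\bar p=\bar q\neq0$ if and only if $up,uq\in W$ for some $u$. So the kernel is $I_E$. If $up,u'p,u'q\in W$, then $\bar p=\bar q$ and hence $uq\in W$. This is (S).
\end{proof}

\begin{Thm}\label{general}
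Let $k$ be any field. A category $\Lambda$ is isomorphic to $\Lambda_E$ for an f-BC $E$ if and only if it has a multiplicative basis. One can choose $E$ with $\sigma=\mathrm{id}$, and finite if $\Lambda$ is finite.
\end{Thm}

\begin{proof}
The ideal $I_E$ is generated by paths and differences of paths. So the distinct nonzero classes of paths form a multiplicative basis of $\Lambda_E$. Conversely, let $\M$ be a multiplicative basis of $\Lambda$.

{\it Step 1: Construction of $E$.}
Let $Q^0$ be the quiver with an arrow $[b]$ for every radical element $b\in\M$. Let $\mathscr P$ be the set of nontrivial paths $p$ of $Q^0$ whose value $\bar p$ is nonzero. Only finitely many of them pass through a given vertex. If $p\in\mathscr P$ has length at least two, then by \eqref{nil} the arrow $[\bar p]$ does not occur in $p$.

Form $Q$ by adding \emph{auxiliary} arrows to $Q^0$: two loops $s_x,t_x$ at each vertex $x$, and two arrows $z_p:y\to x$ and $v_p:x\to y$ for each $p:x\to y$ in $\mathscr P$. Let $W$ consist of all rotations of the cycles
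$$\text{(a)}\ \ s_xz_pp,\ \ s_xz_p[\bar p];\qquad \text{(b)}\ \ z_pv_p,\ \ t_xz_pt_yv_p;\qquad \text{(c)}\ \ s_x^2,\ \ t_x^2,\ \ (s_xt_x)^2.$$
Conditions (W1) and (W2) hold with $\sigma=\mathrm{id}$. We check (W3). The paths $s_x^2$ and $t_x^2$ occur in no other listed cycle, and neither does a rotation of $(s_xt_x)^2$. Each cycle in (a) or (b) contains exactly one arrow $z_p$, so only cycles with the same $p$ have to be compared. Those in (a) contain $s_x$ but not $v_p$, and those in (b) contain $v_p$ but not $s_x$. The arrows $z_p$ and $v_p$ are never adjacent in $t_xz_pt_yv_p$. The two cycles in (a) are equal, or else $p$ is longer than $[\bar p]$ and does not contain it. Thus Lemma \ref{paths} gives an f-BC $E$.

{\it Step 2: $\Lambda_E$ is spanned by the identities and the arrows $[b]$.}
The cycles (b) and (c) give the following equations in $\Lambda_E$:
$$s_x=t_xs_xt_x,\qquad t_x=s_xt_xs_x,\qquad v_p=t_yv_pt_x,\qquad z_p=t_xz_pt_y.$$
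So all auxiliary arrows vanish by \eqref{nil}. The cycles (a) give $p=[\bar p]$ for $p\in\mathscr P$. A path of $Q^0$ of value zero is not a subpath of a full path, so it vanishes.

{\it Step 3: $\Lambda_E\cong\Lambda$.}
Let $F:kQ\to\Lambda$ send $[b]$ to $b$ and the auxiliary arrows to zero. By Step 2 it suffices to show $F(I_E)=0$. A path with nonzero image is trivial or lies in $\mathscr P$, so it is a subpath of a full path.

Now let $up',uq'\in W$. We must show $F(p')=F(q')$. We may assume that $p'$ has no auxiliary arrow, and by (W3) that $p'$ is nontrivial. Then $up'$ is a rotation of $s_xz_pr$ with $r\in\{p,[\bar p]\}$, where $r=r_2p'r_1$ and $u=r_1s_xz_pr_2$. Since $uq'$ contains $s_xz_p$, it is also of type (a), and $r'=r_2q'r_1$ lies in $\{p,[\bar p]\}$. If $r'=r$, then $p'=q'$. Otherwise $r$ and $r'$ have no arrow in common. Then $r_1$ and $r_2$ are trivial, and $F(p')=\bar p=F(q')$.
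\end{proof}

\begin{Cor}
Over an algebraically closed field, every basic representation-finite algebra is an f-BCA.
\end{Cor}

\begin{proof}
Such an algebra has a multiplicative basis, by the main theorem of \cite{BGRS}.
\end{proof}

The last assertion of the next corollary extends the theorem of Liu and Xing \cite{LX}, because the nonzero paths of a monomial algebra form a cancellative basis.

\begin{Cor}\label{orbit}
Let $B$ be a basic algebra.
\begin{itemize}
\item[(1)] If an admissible group $G$ preserves a cancellative multiplicative basis of $\widehat B$, then $\widehat B/G$ is an $f_s$-BCA.
\item[(2)] A cancellative multiplicative basis of $B$ extends to a $\nu$-stable one of $\widehat B$. In this case $B\ltimes DB$ is an $f_s$-BCA.
\end{itemize}
\end{Cor}

\begin{proof}
In (1), the orbits of the basis elements form a cancellative multiplicative basis of $\widehat B/G$, and Theorem \ref{typeS} applies. In (2), use the dual basis $\{b^*\}$ of $DB$. We have $b^*a=\sum_{ac=b}c^*$. In the equation $ac=b$, any two of $a,b,c$ determine the third. So this sum has at most one term, and cancellation holds. The same is true for $ab^*$.
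\end{proof}

\section{Lifting cancellative bases to repetitive categories}

From now on $k$ is algebraically closed. In this section $B$ is a connected triangular algebra with at least two vertices, and $G=\langle\varphi\rangle$ is an admissible infinite cyclic group of automorphisms of $R=\widehat B$. We assume that $R$ is \emph{locally support-finite}: for each object $x$, the finite-dimensional indecomposable modules which do not vanish at $x$ are all supported in one finite set.

Every indecomposable projective $R$-module has length at least three. Hence no arrow lies in the socle, and $R$ and $\overline R=R/\soc R$ have the same quiver.

\begin{Lem}\label{positive}
After replacing $\varphi$ by its inverse if necessary, $R(\varphi^ix,x)=0$ for all objects $x$ and all $i>0$.
\end{Lem}

\begin{proof}
The object $\nu x$ is determined by the socle of $R(x,-)$, so $\varphi$ commutes with $\nu$ on objects. There are finitely many $\nu$-orbits. Hence there is $m>0$ with $\varphi^mx=\nu^{n(x)}x$ for all $x$. If $R(x,y)\neq0$, then $R(\nu^{jn(x)}x,\nu^{jn(y)}y)\neq0$ for all $j$, which forces $n(x)=n(y)$. So $n$ is a nonzero constant, and we may assume $n>0$. A nonzero morphism $\varphi^ix\to x$ and its translates would give a chain of nonzero morphisms from $\nu^{in}x$ to $x$. This is impossible, since morphisms do not lower the level.
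\end{proof}

We fix such a generator $\varphi$.

\begin{Lem}\label{zigzag}
Let $\psi=\varphi^i$ with $i>0$, and let $0\neq u\in R(x,y)$. Then
$$R(x,\psi y)=R(y,\psi y)\,u+\psi(u)\,R(x,\psi x).$$
\end{Lem}

\begin{proof}
This is clear if $x=y$. Let $x\ne y$, and suppose that $v\in R(x,\psi y)$ is not in the right-hand side. By Lemma \ref{positive}, $x\neq\psi y$. So $u$ and $v$ lie in the radical. Write $x_j,y_j,u_j,v_j$ for the images of $x,y,u,v$ under $\psi^j$. For $n\ge1$ consider the map
$$\theta:\bigoplus_{j=0}^{n-1}R(-,x_j)\longrightarrow\bigoplus_{j=0}^{n}R(-,y_j)$$
with components $u_j:x_j\to y_j$ and $v_j:x_j\to y_{j+1}$.

Let $f=(f_{lj})$ and $h=(h_{lj})$ be endomorphisms of its source and target with $h\theta=\theta f$. By Lemma \ref{positive} they are lower triangular, and their diagonal entries are scalars. The component $x_j\to y_j$ of the equation gives $h_{jj}=f_{jj}$. The component $x_j\to y_{j+1}$ gives
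$$(h_{j+1,j+1}-f_{jj})\,v_j\in R(y_j,y_{j+1})\,u_j+u_{j+1}R(x_j,x_{j+1}),$$
so $h_{j+1,j+1}=f_{jj}$. Thus all diagonal entries are equal, and the pairs $(f,h)$ form a local ring.

Every endomorphism of $\operatorname{Coker}\theta$ lifts to such a pair, so $\operatorname{Coker}\theta$ is indecomposable. Since $\theta$ lies in the radical, this module is nonzero at $y_0,\dots,y_n$. As $n$ is arbitrary, this contradicts local support-finiteness.
\end{proof}

Let $\Gamma$ be $R/G$ or its quotient by the socle. The radical $J_x$ of $\Gamma(x,x)$ is its part of positive degree. Put $M=\Gamma(x,y)$. Lemma \ref{zigzag} says that
\begin{equation}\label{Z}
M_j=(J_y)_{j-i}\,u+u\,(J_x)_{j-i}\qquad\text{for }0\neq u\in M_i\text{ and }j>i.
\end{equation}
In particular,
\begin{equation}\label{layers}
J_yM_{\ge i}+M_{\geq i}J_x=M_{>i}\qquad\text{whenever }M_i\neq0.
\end{equation}
So the degree filtration of $M$ is its radical filtration as a bimodule.

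\begin{Cor}\label{ideals}
$R/G$ has finitely many two-sided ideals if and only if $B$ is Schurian.
\end{Cor}

\begin{proof}
Note that $B$ is Schurian if and only if $R$ is. In that case \eqref{layers} shows that each bimodule $(R/G)(x,y)$ is uniserial, so there are finitely many ideals. If $\dim M_i\geq2$, then the subbimodules between $M_{>i}$ and $M_{\ge i}$ generate infinitely many different ideals.
\end{proof}

Recall that the \emph{separated quiver} of $R$ has two vertices $x_{\rm out},x_{\rm in}$ for each object $x$, and an arrow $x_{\rm out}\to y_{\rm in}$ for each arrow $x\to y$.

\begin{Lem}\label{separated}
The connected components of the separated quiver of $R$ are finite.
\end{Lem}

\begin{proof}
An infinite component contains an infinite walk without repeated vertices. Its initial segments define indecomposable modules over $R/\rad^2$ with a common object in their supports and with unbounded supports.
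\end{proof}

\begin{Thm}\label{lifting}
Let $\Lambda$ be an $f_s$-BCA which is socle equivalent to $R/G$. Then $\Lambda\cong R/G'$ for an admissible infinite cyclic group $G'$ which preserves a cancellative multiplicative basis of $R$.
\end{Thm}

\begin{proof}
Let $\M$ be a cancellative multiplicative basis of $\Lambda$. Identify $\Lambda/\soc\Lambda$ with the graded category $\Gamma=\overline R/G$. Removing the $w_x$ from $\M$ leaves a cancellative multiplicative basis $\overline\M$ of $\Gamma$. No $w_x$ is irreducible. Indeed, otherwise it would be the only radical basis element with source $x$, and no arrow of $\Gamma$ would start at $x$.

\smallskip
{\it Step 1: We may assume that $\overline\M$ is homogeneous.}
For $b\in\overline\M$, let $\ini(b)$ be its nonzero component of lowest degree. By \eqref{layers} and induction on $i$, each $\Gamma(x,y)_{\geq i}$ is spanned by a subset of $\overline\M$. Hence the elements $\ini(b)$ form a basis of $\Gamma$. For composable $a,b\in\overline\M$, the product $\ini(a)\ini(b)$ is either zero, or else $ab\neq0$ and $\ini(a)\ini(b)=\ini(ab)$.

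We claim that for $b\in\overline\M(x,y)$ there are units $r\in\Gamma(y,y)$ and $r'\in\Gamma(x,x)$ with $rbr'=\ini(b)$. Put $b_0=\ini(b)$. Suppose that $b=b_0+b_j+(\text{higher terms})$, where $b_j$ has degree $j>\deg b_0$. By \eqref{Z}, $b_j=sb_0+b_0s'$ with $s,s'$ of degree $j-\deg b_0$. Then $(1-s)b(1-s')-b_0$ has only components of degree greater than $j$. Repeating this finitely often proves the claim.

So the left ideals $\Gamma b$ and $\Gamma\ini(b)$ have the same dimension. On the other hand, with $a$ running through $\overline\M$,
$$\dim\Gamma\ini(b)\le\#\{a\mid \ini(a)\ini(b)\ne0\}\le\#\{a\mid ab\neq0\}=\dim\Gamma b,$$
where the last equality is cancellation. Therefore $\ini(a)\ini(b)\neq0$ whenever $ab\ne0$, and $b\mapsto\ini(b)$ is an automorphism of $\Gamma$. We change our identification by this automorphism.

\smallskip
{\it Step 2: The grading extends to $\Lambda$.}
Let $a\in\M(x,y)$ be irreducible. Then $c=\lc a$ lies in $\overline\M$. Given an object $\tilde x$ of $R$ over $x$, lift $a$ and $c$ to morphisms $\tilde x\to\tilde y$ and $\tilde c:\tilde y\to\tilde z$ of $\overline R$. We claim that
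\begin{equation}\label{arrow}
\text{there is an arrow }\nu^{-1}\tilde z\to\tilde y\text{ in }R.
\end{equation}

Let $b\in\M$ be a radical element with $cb\neq0$ in $\Lambda$. By Lemma \ref{complement} there is $b'\in\M$ with $cbb'=w_x=ca$. Then $bb'=a$, so $b'$ is an identity and $cb=w_x$. Hence $\tilde c\cdot\rad\overline R=0$. Since $\overline R(\tilde y,\nu\tilde y)=0$, we have $\tilde z\neq\nu\tilde y$. So $\tilde c$ is a nonzero morphism of $R$, and it satisfies $\tilde c\cdot\rad^2R=0$. As $R$ is Frobenius, there is $f:\nu^{-1}\tilde z\to\tilde y$ with $\tilde cf\neq0$. This $f$ lies in $\rad R$ but not in $\rad^2R$, which proves \eqref{arrow}.

Let $a'$ be another irreducible element with source $x$, and define $\tilde y',\tilde z'$ in the same way. Both $\tilde z$ and $\tilde z'$ lie over $\sigma x$, so $\tilde z'=\psi\tilde z$ with $\psi\in G$. The arrows
$$\nu^{-1}\tilde z\longrightarrow\tilde y\longleftarrow\tilde x\longrightarrow\tilde y'\longleftarrow\psi\nu^{-1}\tilde z$$
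show that $\psi$ stabilizes a component of the separated quiver. By Lemma \ref{separated}, $\psi=1$.

Thus $\deg a+\deg\lc a$ depends only on $x$, and we declare it to be the degree of $w_x$. Suppose $w_x=b'b$ with radical elements $b,b'\in\M$. Write $b=b''a$ with $a$ irreducible. Then $b'b''=\lc a$, so $\deg b'+\deg b=\deg w_x$. Hence $\Lambda$ is graded and $\M$ is homogeneous.

\smallskip
{\it Step 3: The covering $R'$ of $\Lambda$ is isomorphic to $R$.}
The category $R'$ is Frobenius, $\M$ lifts to a cancellative multiplicative basis of it, and $R'/\soc R'=\overline R$. Let $\nu'$ be its Nakayama automorphism from Lemma \ref{complement}. In the notation of Step 2, $\nu'\tilde x=\tilde z$.

For an object $x$ of $R$, let $x^+\neq\emptyset$ be the set of ends of the arrows starting at $x$. The permutation $\pi=\nu^{-1}\nu'$ of the objects commutes with $G$, and \eqref{arrow} gives $x^+\subseteq(\pi x)^+$. Now $\pi$ permutes the finitely many $G$-orbits, and $|x^+|$ is constant on each orbit. So $x^+=(\pi x)^+$.

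Let $m(x)$ be the least level of an object in $x^+$. Then $m(\nu x)=m(\nu'x)=m(x)+1$. If $x\to y$ is an arrow, then $m(x)\le\operatorname{level}(y)\le m(y)$. Let $B'$ be the full subcategory of $\overline R$ on the objects with $m(x)=0$. It contains no pair $x,\nu x$ and no pair $x,\nu'x$, so it is a full subcategory of both $R$ and $R'$.

Let $(S,\rho)$ be $(R,\nu)$ or $(R',\nu')$. If $S(x,y)\neq0$, then $S(y,\rho x)\ne0$, and so $m(x)\le m(y)\le m(x)+1$. For $x,y$ in $B'$ we have $S(x,\rho y)\cong DB'(y,x)$, naturally in $x$ and $y$. Hence $(x,i)\mapsto\rho^ix$ defines an isomorphism $\widehat{B'}\to S$. Therefore $R'\cong\widehat{B'}\cong R$. The group of degree shifts of $R'$ preserves the lifted basis, and we let $G'$ be the corresponding group of automorphisms of $R$.
\end{proof}

\section{Fractional Brauer configuration algebras and self-injective algebras of polynomial growth}

Throughout this section $B$ is a \emph{Euclidean} algebra, that is, a representation-infinite tilted algebra of Euclidean type, or a \emph{tubular} algebra \cite{Rin}. Such an algebra is connected and triangular, and has global dimension at most two. The category $\widehat B$ is locally support-finite \cite{ANS,NS,S1}, so Section 4 applies.

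A representation-infinite self-injective algebra is called \emph{standard} if it has a simply connected, and in particular triangular, Galois covering. By \cite{S1}, the basic indecomposable standard representation-infinite self-injective algebras of polynomial growth are the algebras $\widehat B/G$ with $G$ admissible and infinite cyclic. Such an algebra is domestic if and only if $B$ is Euclidean.

\subsection{Weighted projective lines}
There is a weighted projective line $\XX$, with weights $p_1,\dots,p_t\geq2$ at points $\lambda_1,\dots,\lambda_t$, and a tilting complex $T=\bigoplus T_x$ in $D^b(\operatorname{coh}\XX)$, such that $B(x,y)=\Hom(T_x,T_y)$. If $B$ is tubular, $T$ can be chosen to be a sheaf \cite{LM2}. The possible values of $t$ are:
\begin{itemize}
\item $t\le2$ in type $\widetilde A$;
\item $t=3$ in the types $\widetilde D$, $\widetilde E$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$;
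\item $t=4$ in type $(2,2,2,2)$.
\end{itemize}
We use the notation $\vec x_i$, $\vec c=p_i\vec x_i$, $\vec\omega$, $X_i$ of \cite{GL}, and the following facts from \cite{GL,LM1}.
\begin{itemize}
\item[(X1)] Each indecomposable object is a shift of a vector bundle or of a sheaf of finite length concentrated at one point. Line bundles have the form $\OO(\vec x)$ and are determined by their classes in $K_0$. There are $p_i$ simple sheaves at $\lambda_i$. A line bundle $\mathcal L$ maps nontrivially to exactly one of them, and $\mathcal L(\vec x_i)$ maps to a different one.
\item[(X2)] An exceptional sheaf $Z$ of finite length is concentrated at some $\lambda_i$ and has length less than $p_i$. For a line bundle $\mathcal L$, the spaces $\Hom(\mathcal L,Z)$ and $\Ext^1(Z,\mathcal L)$ have dimension at most one, and $\Hom(Z,\mathcal L)=\Ext^1(\mathcal L,Z)=0$.
\item[(X3)] The Euler form $q(\xi)=\langle\xi,\xi\rangle$ is positive semidefinite. The class $\delta=[\OO(\vec c)]-[\OO]$ satisfies $\langle\xi,\delta\rangle=\rk\xi=-\langle\delta,\xi\rangle$. If $q(\xi)=0$, then $\rk(\xi)\,\vec\omega=0$, and if also $\rk\xi=0$, then $\xi\in\ZZ\delta$. The element $\vec\omega$ is nonzero, and it has infinite order in the Euclidean case.
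\item[(X4)] In the tubular case, any class in $K_0$ is sent to a class of rank zero by some autoequivalence.
\end{itemize}

\begin{Lem}\label{kronecker}
Suppose that $\dim B(x,y)\geq2$. Then $\dim B(x,y)=2$, and after an autoequivalence $T_x=\OO$ and $T_y=\OO(\vec c)$. Every other summand $T_z$ is either $\OO(j\vec x_i)$ with $0<j<p_i$, or a shift of an exceptional sheaf of finite length. Moreover, the spaces $B(x,z)$, $B(y,z)$, $B(z,x)$ and $B(z,y)$ have dimension at most one.
\end{Lem}

\begin{proof}
Put $\xi=[T_y]-[T_x]$. Since $q(\xi)=2-\dim B(x,y)$, the dimension is two and $q(\xi)=0$. By (X3) and (X4) we may assume $\xi=n\delta$. Then $n\rk T_x=\langle [T_x],\xi\rangle=1$, so $T_x$ is a shift of a line bundle. After a shift and a twist, $T_x=\OO$ and $n=1$. Now $T_y$ is a shift of $\OO(\vec c)$, and the shift is even. It is zero because $B(x,y)\neq0$.

For $z\neq x,y$, (X3) gives
\begin{equation}\label{rank}
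\rk T_z=\dim B(z,y)-\dim B(z,x)=\dim B(x,z)-\dim B(y,z).
\end{equation}
If $\rk T_z=0$, the assertions follow from (X1) and (X2). Let $\rk T_z\ne0$. If $B(z,x)\neq0$, then $B(x,z)=B(y,z)=0$ by triangularity, contrary to \eqref{rank}. So $B(z,x)=0$, and similarly $B(y,z)=0$. Thus $\rk T_z=\dim B(x,z)=\dim B(z,y)$ is $1$ or $2$. If it were $2$, then $[T_z]-[T_x]$ would have rank one and $q=0$, which (X3) excludes. So $T_z$ is an even shift of a line bundle. Since $B(x,z)$ and $B(z,y)$ are nonzero, $T_z=\OO(\vec z)$ with $0<\vec z<\vec c$. This means $\vec z=j\vec x_i$ with $0<j<p_i$.
\end{proof}

\subsection{Cancellative bases of Euclidean and tubular algebras}

\begin{Prop}\label{schurian}
If $t\geq3$ and $B$ has a cancellative multiplicative basis, then $B$ is Schurian.
\end{Prop}

\begin{proof}
Suppose not, and normalize $T$ as in Lemma \ref{kronecker}. The plane $V=B(x,y)$ contains the $t$ distinct lines $V_i=kX_i^{p_i}$. A morphism in $V\setminus V_i$ is injective, and its cokernel is supported away from $\lambda_i$. We show that each $V_i$ contains one of the two basis elements of $V$. This contradicts $t\geq3$.

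If some $T_z$ is $\OO(j\vec x_i)$, then $V_i=B(z,y)B(x,z)$ is spanned by a product of basis elements, and we are done.

Next suppose that some $T_z$ is concentrated at $\lambda_i$ and that $B(x,z)\ne0$. By \eqref{rank}, $B(y,z)=kb$ for a basis element $b$. The linear map $V\to B(x,z)\cong k$, $f\mapsto bf$, does not vanish outside $V_i$, so its kernel is $V_i$. By cancellation, it cannot be nonzero on both basis elements of $V$. So one of them lies in $V_i$. The case $B(z,y)\neq0$ is dual.

It remains to exclude that neither situation occurs. Then, by \eqref{rank} and since $T$ is tilting, the summands concentrated at $\lambda_i$ have no morphisms of any degree to or from $\OO$ and $\OO(\vec c)$. The same holds with $\OO(j\vec x_l)$ for $l\neq i$, since this sheaf agrees with $\OO$ near $\lambda_i$. It also holds with the summands concentrated at other points. As $B$ is connected, no summand is concentrated at $\lambda_i$. Take a simple sheaf $S$ at $\lambda_i$ with $\Hom(\OO,S)=0$. Then $\Hom(T,S[n])=0$ for all $n$, which is impossible for a tilting complex.
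\end{proof}

\begin{Prop}\label{four}
If $t=4$, then $B$ has no cancellative multiplicative basis.
\end{Prop}

\begin{proof}
Suppose that it has one. Then $B$ is Schurian by Proposition \ref{schurian}. Choose $T$ to be a sheaf, and put $v_x=(\rk T_x,\deg T_x)\in\ZZ^2$, where $\deg\OO(\vec x_i)=1$. Since $2\vec\omega=0$, the Riemann--Roch formula \cite{LM1} and Serre duality give
\begin{equation}\label{RR}
\dim B(x,y)-\dim B(y,x)=\langle T_x,T_y\rangle-\langle T_y,T_x\rangle=\det(v_x,v_y).
\end{equation}

{\it Step 1: The shape of $B$.}
All these determinants are $0$ or $\pm1$. Since $B$ is connected, each $v_x$ is primitive. No two of them are opposite, because the $T_x$ are sheaves. So two different values of $v$ have determinant $\pm1$ and are different modulo $2$. Hence $v$ divides the six vertices of $B$ into two or three classes, and
$$q\Big(\sum\xi_x[T_x]\Big)=\sum_x\xi_x^2+\sum_{\{x,y\},\ v_x\neq v_y}\xi_x\xi_y.$$
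Put $\xi_x=-1$ on a largest class. Put $\xi_x=1$ elsewhere, or $\xi_x=2$ if only one vertex remains. For the class sizes $(5,1)$, $(4,2)$, $(3,3)$, $(4,1,1)$ and $(3,2,1)$, we obtain the values $-1,-2,-3,-1,-1$, contrary to (X3).

So there are three classes $\{a_1,a_2\}$, $\{b_1,b_2\}$, $\{c_1,c_2\}$, which we list by increasing slope. The spaces $B(a_i,b_j)$, $B(b_j,c_l)$ and $B(a_i,c_l)$ are one-dimensional. Let $f_{ij}$, $g_{jl}$ and $h_{il}$ be their basis elements.

\smallskip
{\it Step 2: The contradiction.}
By (X4) and (X2), after an autoequivalence $T_{c_1}$ is a simple sheaf at some $\lambda_i$. The middle term of \eqref{RR} is invariant under autoequivalences. So $T_{a_i}$ and $T_{b_j}$ have rank one and $T_{c_2}$ has rank zero. By (X2) and the existence of the morphisms above, $T_{a_i}$ and $T_{b_j}$ are line bundles and $T_{c_2}$ is a simple sheaf. By (X1), $T_{c_1}$ and $T_{c_2}$ lie at different points, say $\lambda_1$ and $\lambda_2$.

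By \eqref{RR}, $\deg T_{b_j}=\deg T_{a_i}+1$. So $T_{b_j}=T_{a_i}(\vec x_m)$ and $f_{ij}\in kX_m$ for some $m$ depending on $i$ and $j$. By (X1), $m\neq1,2$. The summands of $T$ are pairwise non-isomorphic. So, after renumbering, $f_{11},f_{22}\in kX_3$ and $f_{12},f_{21}\in kX_4$.

All $f_{ij}$ are invertible near $\lambda_1$ and $\lambda_2$. Hence $g_{jl}f_{ij}\ne0$, and multiplicativity gives $g_{jl}f_{ij}=h_{il}$. Away from $\lambda_3$ and $\lambda_4$, the endomorphism $\theta=f_{12}^{-1}f_{22}f_{21}^{-1}f_{11}$ of $T_{a_1}$ is a nonzero scalar multiple of $X_3^2/X_4^2$. For $l=1,2$ we have
$$h_{1l}\theta=g_{2l}f_{22}f_{21}^{-1}f_{11}=h_{2l}f_{21}^{-1}f_{11}=g_{1l}f_{11}=h_{1l}.$$
So $\theta(\lambda_1)=\theta(\lambda_2)=1$. But $X_3^2/X_4^2$ is a rational function of degree one on the projective line, and is therefore injective.
\end{proof}

\begin{Prop}\label{three}
If $t=3$ and $B$ is Schurian, then every admissible infinite cyclic group $G=\langle\varphi\rangle$ preserves a cancellative multiplicative basis of $\widehat B$.
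\end{Prop}

\begin{proof}
{\it Step 1: Hochschild cohomology.}
Let $C=kQ/I$ be triangular of global dimension at most two, and let $\mathscr R$ be a minimal set of relations. By \cite{H,BK}, $\HH^*(C)$ is the cohomology of the complex
$$k^{Q_0}\xrightarrow{\ \partial^0\ }\bigoplus_{\alpha:x\to y}C(x,y)\xrightarrow{\ \partial^1\ }\bigoplus_{(r:x\to y)\in\mathscr R}C(x,y).$$
The first sum runs over the arrows, and $\partial^1$ evaluates on the relations the derivation with given values on the arrows. For the canonical algebra of $\XX$ this complex is $k^{n-1}\to k^n\to k^2$ with $n=p_1+p_2+p_3$. There $\partial^0$ has a one-dimensional kernel and $\partial^1$ is onto, so $\HH^1=\HH^2=0$. By derived invariance \cite{Ric2}, $\HH^1(B)=\HH^2(B)=0$. A piecewise hereditary algebra with $\HH^1=0$ is simply connected \cite[Corollary B]{LeM}. So every presentation of $B$ has trivial fundamental group.

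\smallskip
{\it Step 2: $B$ has a multiplicative basis.}
Write $B=kQ/I$. As $B$ is Schurian, we can choose $\mathscr R$ to consist of paths and of binomials $u_j-\mu_jv_j$, where $\mu_j\in k^*$ and the paths $u_j,v_j$ are nonzero in $B$. The middle term of the complex is $k^{Q_1}$. For a path $u$, let $[u]\in\ZZ^{Q_1}$ be the sum of its arrows. The component of $\partial^1$ at the $j$-th binomial is $\phi\mapsto\phi([u_j]-[v_j])\,u_j$.

Since $\partial^1$ is onto, the vectors $[u_j]-[v_j]$ are linearly independent over $k$, and hence over $\mathbb Q$. As $k^*$ is divisible, we can rescale the arrows so that all $\mu_j=1$. Then the nonzero classes of paths form a multiplicative basis of $B$. By Corollary \ref{orbit}(2), it extends to a multiplicative basis $\M$ of the Schurian category $\widehat B$.

\smallskip
{\it Step 3: The basis can be made $G$-stable.}
For $b\in\M$ write $\varphi(b)=c(b)b'$ with $b'\in\M$ and $c(b)\in k^*$. Then $c(ab)=c(a)c(b)$ whenever $ab\neq0$. Since the fundamental group of $(Q,I)$ is trivial, there is a function $h$ from the objects to $k^*$ such that $c'(b)=c(b)h(x)/h(y)$ equals $1$ for all $b:x\to y$ within a level.

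For an arrow $a:x\to y$ within a level, we have $w_x=\lc a\,a$ and $w_y=\sigma(a)\,\lc a$, so $c'(w_x)=c'(w_y)$. If $b:x\to y$ raises the level, then $\lc b$ does not, so $c'(b)=c'(w_x)$. As $B$ is connected, $c'$ is constant on the basis elements from level $i$ to level $i+1$. After multiplying $h$ by a suitable constant on each level, we get $c(b)=h(y)/h(x)$ for all $b:x\to y$ in $\M$.

Since $G$ acts freely, there is a function $s$ from the objects to $k^*$ with $s(\varphi x)=s(x)h(x)$. The elements $s(y)s(x)^{-1}b$, for $b\in\M(x,y)$, form a multiplicative basis preserved by $\varphi$. It is cancellative because $\widehat B$ is Schurian.
\end{proof}

\begin{Prop}\label{two}
If $t\le2$ and an admissible group $G$ preserves a cancellative multiplicative basis $\M$ of $R=\widehat B$, then $R/G$ is an $f_{ms}$-BGA.
\end{Prop}

\begin{proof}
Here $B$ is gentle \cite{AS}, so $R$ has a special biserial presentation \cite{PS}. In particular, at most two arrows start at each object. We claim that for each irreducible $a\in\M(x,y)$ there is at most one irreducible $b\in\M$ with $ba\neq0$.

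Suppose that there are two, $b$ and $b'$. By cancellation, $ba$ and $b'a$ are distinct basis elements outside $\rad^2\cdot a$. So the submodule of $R(x,-)$ generated by $a$ is not uniserial. An arrow of a special biserial presentation generates a uniserial module, so $a$ is not a multiple of such an arrow. Hence $\dim R(x,y)\geq2$. By Lemma \ref{kronecker}, $\M(x,y)=\{a,a'\}$ and $\dim R(x,z)\le1$ for all $z\neq y$. Cancellation now forces $ba'=b'a'=0$. So $a'$ lies in the socle and $y=\nu x$. This contradicts $\dim R(x,\nu x)=1$, and the claim follows.

Apply the construction of Theorem \ref{typeS} to the induced basis of $R/G$. By the claim and (W3), each arrow is the first arrow of exactly one full path. So $L$ is trivial and each $P(e)$ has at most two elements. For each vertex $x$ at which only one full path $w$ starts, add a new arrow $x\to\sigma x$ and declare it to be a full path. The new relations identify this arrow with the socle element $w$, so the algebra does not change. Now each $P(e)$ has exactly two elements.
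\end{proof}

\subsection{The classification}

\begin{Thm}\label{main}
Let $k$ be algebraically closed, and let $B$ be a Euclidean or tubular algebra with $t$ weights. Let $G$ be an admissible infinite cyclic group of automorphisms of $\widehat B$, and put $A=\widehat B/G$.
\begin{itemize}
\item[(1)] Every $f_s$-BCA socle equivalent to $A$ is isomorphic to $\widehat B/G'$ for an admissible infinite cyclic group $G'$. In particular, it is standard.
\item[(2)] If $t\le2$, then $A$ is an $f_s$-BCA if and only if it is an $f_{ms}$-BGA.
\item[(3)] If $t=3$, the following are equivalent: $A$ is an $f_s$-BCA; $A$ has finitely many two-sided ideals; $B$ is Schurian.
\item[(4)] If $t=4$, no algebra socle equivalent to $A$ is an $f_s$-BCA.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\Lambda$ be an $f_s$-BCA socle equivalent to $A$. By Theorem \ref{lifting}, $\Lambda\cong\widehat B/G'$, where $G'$ preserves a cancellative multiplicative basis of $\widehat B$. This proves (1). If $t\le2$, then $\Lambda$ is an $f_{ms}$-BGA by Proposition \ref{two}. Taking $\Lambda=A$ gives the nontrivial implication in (2).

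The basis restricts to the full subcategory $B$. So $t\neq4$ by Proposition \ref{four}, which proves (4). If $t=3$, then $B$ is Schurian by Proposition \ref{schurian}. Conversely, if $t=3$ and $B$ is Schurian, then $A$ is an $f_s$-BCA by Proposition \ref{three} and Corollary \ref{orbit}(1). Corollary \ref{ideals} completes the proof of (3).
\end{proof}

Every type with $t=3$ contains Schurian algebras. In the Euclidean types, take the path algebras. In the tubular types, take the path algebra of the four subspace quiver and extend it by linear branches at simple regular modules in its tubes of rank two. These modules have dimension at most one at each vertex, so the extension is Schurian. Every type with $t=3$ also contains algebras which are not Schurian, such as the canonical algebra in the tubular case and in the Euclidean case alike.

The next corollary, and only this one, relies on the following theorem stated in \cite{S2} and \cite[Section 2]{SY}.
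\begin{itemize}
\item[$(*)$] Every basic indecomposable representation-infinite self-injective algebra of polynomial growth is socle equivalent to some $\widehat B/G$, with $B$ Euclidean or tubular and $G$ admissible and infinite cyclic.
\end{itemize}

\begin{Cor}\label{pg}
Granting $(*)$, every finite-dimensional indecomposable $f_s$-BCA of polynomial growth is standard, and these algebras are exactly:
\begin{itemize}
\item[(1)] the basic indecomposable standard representation-finite self-injective algebras other than $k$;
\item[(2)] the indecomposable representation-infinite domestic $f_{ms}$-BGAs, which are described in \cite{LL3};
\item[(3)] the algebras $\widehat B/G$, where $G$ is admissible and infinite cyclic, and $B$ is a Schurian Euclidean algebra of type $\widetilde D$ or $\widetilde E$, or a Schurian tubular algebra of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\end{itemize}
\end{Cor}

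\begin{proof}
The representation-finite case is \cite[Theorem 7.14]{LL1}. In the other cases, $(*)$ and Theorem \ref{main}(1) show that the algebra has the form $\widehat B/G$. The remaining parts of Theorem \ref{main} then apply.
\end{proof}

\section{Derived equivalences and a tame example}

\begin{Cor}\label{derived}
Let $B$ be a Euclidean or tubular algebra.
\begin{itemize}
\item[(1)] If $B$ is of type $\widetilde A$, every basic algebra derived equivalent to $B\ltimes DB$ is an $f_s$-BCA.
\item[(2)] Otherwise $B\ltimes DB$ is derived equivalent to a basic algebra which is not an f-BCA.
\end{itemize}
In particular, neither the f-BCAs nor the $f_s$-BCAs are closed under derived equivalence, even among domestic symmetric algebras.
\end{Cor}

\begin{proof}
In (1), $B$ is gentle, so $B\ltimes DB$ is a Brauer graph algebra \cite{Sc}. These algebras are closed under derived equivalence \cite{AZ}.

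In (2), let $C$ be the canonical algebra of $\XX$, with objects $0\le\vec x\le\vec c$. By \cite{Ric1}, $B\ltimes DB$ is derived equivalent to $\Lambda=C\ltimes DC$. The space $\Lambda(0,\vec c)=C(0,\vec c)$ has dimension two. It contains the $t\geq3$ distinct lines $\Lambda(\vec x_i,\vec c)\Lambda(0,\vec x_i)=kX_i^{p_i}$. A multiplicative basis would have an element in each of them, which is impossible. So $\Lambda$ is not an f-BCA, by Theorem \ref{general}.

For the last assertion, let $B$ be a path algebra of type $\widetilde D_4$. Then $B\ltimes DB$ is a domestic $f_s$-BCA by Theorem \ref{main}(3).
\end{proof}

We end with an example which shows that ``polynomial growth'' cannot be replaced by ``tame'' in the first assertion of Corollary \ref{pg}.

\begin{Ex1}\label{quaternion}
Let $Q$ have one vertex and two loops $\alpha,\beta$, and let $W=\{\alpha^3,\beta^3,(\alpha\beta)^2,(\beta\alpha)^2\}$. Conditions (W1)--(W3) hold with $\sigma=\mathrm{id}$. The factorizations $up\in W$ with $u,p$ nontrivial are the pairs $(u,p)$ in
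$$\{\alpha\}\times\{\alpha^2,\beta\alpha\beta\},\qquad \{\alpha^2,\beta\alpha\beta\}\times\{\alpha\},\qquad\{\alpha\beta\}\times\{\alpha\beta\},$$
and in the sets obtained by exchanging $\alpha$ and $\beta$. So (S) holds. The resulting $f_s$-BCA $A$ has the basis
$$1,\quad\alpha,\quad\beta,\quad\alpha\beta,\quad\beta\alpha,\quad\beta\alpha\beta=\alpha^2,\quad\alpha\beta\alpha=\beta^2,\quad(\alpha\beta)^2.$$
It is a local algebra of quaternion type \cite{E}. It degenerates to the special biserial algebra $k\langle\alpha,\beta\rangle/(\alpha^2,\beta^2,(\alpha\beta)^2-(\beta\alpha)^2)$, so it is tame by \cite{Ge}. We show that $A$ has no triangular Galois covering.

Let $J=\rad A$. For $r\in J^2$ we have
\begin{equation}\label{square}
(\alpha+r)^2\in\beta\alpha\beta+k\,\alpha\beta\alpha+J^4,
\end{equation}
and symmetrically for $\beta$. A triangular Galois covering would give a grading of $A$ by a group, and homogeneous generators $u,v$ of $J$ whose degrees $a,b$ have infinite order. No grading by $\ZZ$ puts both $u$ and $v$ in degree one. Indeed, a linear combination of them congruent to $\alpha$ modulo $J^2$ would then have square zero, contrary to \eqref{square}. Hence $a\neq b$.

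The kernel $K$ of the multiplication $(J/J^2)^{\otimes2}\to J^2/J^3$ is homogeneous, and it is spanned by $\alpha\otimes\alpha$ and $\beta\otimes\beta$. Since $a\neq b$, it is the direct sum of its intersections $K_1$ with $\langle u\otimes u,v\otimes v\rangle$ and $K_2$ with $\langle u\otimes v,v\otimes u\rangle$.

Suppose $K_2\neq0$. As $K$ consists of symmetric tensors, $K_2$ is spanned by $u\otimes v+v\otimes u$, and $ab=ba$. As $K$ contains two independent squares, $K_1$ is spanned by $u\otimes u+\mu\, v\otimes v$ with $\mu\neq0$, and $a^2=b^2$. Factoring out the torsion of the group $\langle a,b\rangle$ gives a grading by $\ZZ$ with $u$ and $v$ in degree one. This has been excluded.

So $K_2=0$. After scaling and possibly exchanging $u$ and $v$, we have $u\equiv\alpha$ and $v\equiv\beta$ modulo $J^2$. The elements $vuv$ and $uvu$ form a homogeneous basis of $J^3/J^4$. By \eqref{square}, $a^2=bab$ and $b^2=aba$. Then $z=a^3=(ab)^2=b^3$ commutes with $a$ and $b$, and
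$$a^2b=bab^2=ba^2ba=b^2ab^2a=aba^3ba^2=z\,ab^2a^2=z^2a^2b.$$
Thus $a^6=1$, a contradiction.
\end{Ex1}

\end{document}
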